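\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\tconv}{tconv}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tbvol}{tbvol}
\DeclareMathOperator{\tevol}{tevol}
\DeclareMathOperator{\tm}{tm}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\LogOp}{Log}
\newcommand{\Log}[1]{\LogOp\,\lvert #1\rvert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\K}{\mathcal{K}}
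\newcommand{\TL}{\mathfrak{L}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Tropical Ehrhart Coefficients and Tropical Minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the order of growth and the eventual sign of every tropical Ehrhart coefficient of a pure tropical lattice polytope with generic vertices.
For arbitrary tropical lattice polytopes we find the optimal bound on each coefficient in terms of tropical minors.
This settles a conjecture of Loho and Schymura: it holds for the two highest coefficients and fails for all other non-constant ones.
\end{abstract}

\maketitle

\section{Introduction}

Counting lattice points is a way of measuring polytopes that also makes sense over the semiring $\TT=(\R\cup\{-\infty\},\oplus,\odot)$, where $\oplus=\max$ and $\odot=+$.
Loho \& Schymura~\cite{LS} developed this idea for the tropical lattice $\Gamma_b^d=(\log_b\Z_{\ge0})^d$, which depends on an integer $b\ge2$.
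If $P=\tconv(M)$ is the tropical convex hull of the columns of $M\in\Z_{\ge0}^{d\times m}$, they show that
\[
\TL_P^b(k):=\#\big((k\odot P)\cap\Gamma_b^d\big)=\sum_{i=0}^d c_i^b(P)\,(b^k)^i,\qquad k\in\Z_{\ge0}.
\]
The tropical content of a coefficient is its order of growth in~$b$, which we measure by $\Log{f}:=\limsup_{b\to\infty}\log_b|f(b)|$.

The main metric results of~\cite{LS} are as follows.
The number $\Log{c_d^b(P)}$ is the tropical barycentric volume $\tbvol(P)$, the largest coordinate sum on the full-dimensional part of~$P$.
The number $\Log{c_{d-1}^b(P)}$ lies between two barycentric $(d-1)$-volumes $\tbvol^\pm_{d-1}(P)$, see~\cite[Thm.~5.7]{LS}.
Moreover, let $\tm_i(M)$ be the maximal tropical $i$-minor, that is, the largest sum of $i$ entries of~$M$ in distinct rows and columns.
Then
\begin{equation}\label{eq:LS}
\Log{c_d^b(P)}\le\tm_d(M)
\end{equation}
by~\cite[Thm.~4.13]{LS}, the right hand side being the dequantized volume of Depersin, Gaubert \& Joswig~\cite{DGJ}.
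After extending~\eqref{eq:LS} to their lower barycentric $i$-volumes, Loho \& Schymura conjecture in~\cite[Conj.~5.14]{LS} that
\begin{equation}\label{eq:conj}
\Log{c_i^b(P)}\le\tm_i(M)\qquad\text{for all }i\in[d].
\end{equation}
We know of no later work on the growth of the lower coefficients.

We extend both the volume formula and the inequality~\eqref{eq:LS} to all~$i$.
The answer depends on the parity of the codimension, through the index
\[
q(n,i):=\begin{cases} i&\text{if }n-i\in\{0,1\},\\ n-1&\text{if }n-i\ge2\text{ is even},\\ n-2&\text{if }n-i\ge3\text{ is odd}.\end{cases}
\]
Write $x_{(1)}\ge\ldots\ge x_{(d)}$ for the sorted coordinates of $x\in\R^d$.
There are three results.
\begin{enumerate}[i)]
\item If $P$ is pure and its vertices are in general position, then
\begin{equation}\label{eq:exact}
\Log{c_i^b(P)}=\max_{x\in P}\big(x_{(1)}+\ldots+x_{(q)}-(q-i)\,x_{(d)}\big),\qquad q=q(d,i).
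\end{equation}
For large $b$, the signs of $c_d^b(P),c_{d-1}^b(P),\ldots,c_1^b(P)$ follow the pattern $++++--++--\cdots$ (Theorem~\ref{thm:exact}).
For arbitrary $P$, the right hand side of~\eqref{eq:exact} is an upper bound (Theorem~\ref{thm:upper}).

\item If $P$ is arbitrary and has dimension $r\ge i$, then
\begin{equation}\label{eq:minor}
\Log{c_i^b(P)}\le\tm_q(M)-(q-i),\qquad q=q(r,i)
\end{equation}
(Theorem~\ref{thm:minor}).
Theorem~\ref{thm:infinite} gives the corresponding bound for integer matrices that may have entries $-\infty$.

\item The bound~\eqref{eq:minor} is attained for all $i\le r\le d$ and for every possible value of $(\tm_1(M),\ldots,\tm_r(M))$ (Theorem~\ref{thm:sharp}).
\end{enumerate}
Thus~\eqref{eq:conj} holds for all $r$-dimensional polytopes exactly when $i\ge r-1$.
Its failure is not caused by degeneracy: every polytope as in~i) violates~\eqref{eq:conj} for every $i\le d-2$.

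Section~\ref{sec:convexity} collects what we need from tropical convexity.
This includes the notion of generic extremities, due to Allamigeon \& Katz~\cite{AK}, which is the actual hypothesis for~\eqref{eq:exact}.
In Section~\ref{sec:upper} we follow~\cite{LS} in decomposing $P$ into alcoved simplices.
These lead to the lecture hall simplices of Savage \& Schuster~\cite{SS}, and a computation of Liu \& Solus~\cite{LiuSolus} translates into a first counterexample to~\eqref{eq:conj}.
Single simplices contribute with both signs, so the main task in proving~\eqref{eq:exact} is to exclude cancellation.
This is done in Section~\ref{sec:exact}.
Section~\ref{sec:minors} treats tropical minors, and Section~\ref{sec:comp} shows that~\eqref{eq:exact} can be evaluated in polynomial time.

\section{Tropical convexity and alcoved simplices}\label{sec:convexity}

For a matrix $M$ with columns $M_1,\ldots,M_m$, the set $\tconv(M)$ consists of the points $\bigoplus_c\lambda_c\odot M_c$ with $\bigoplus_c\lambda_c=0$.
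Except in Section~\ref{sec:infinite}, a \emph{tropical lattice polytope} is a set $P=\tconv(M)$ with $M\in\Z_{\ge0}^{d\times m}$.
Its componentwise largest point is its \emph{tropical barycenter}.
All asymptotics refer to $b\to\infty$ with $P$ fixed.

\subsection{Alcoved triangulations}

The hyperplanes $x_j=n$ and $x_j-x_l=n$, for $n\in\Z$, triangulate $\R^d$ into \emph{alcoved simplices}, which we take to be closed.
Each of them is the tropical convex hull of its vertices.
A tropical lattice polytope $P$ is the support of a subcomplex $\T_P$, see~\cite{DS} and~\cite[\S\,2.1]{LS}.
The \emph{$i$-trunk} $\Tr_i(P)$ is the union of the simplices in $\T_P$ of dimension at least~$i$, and $P$ is \emph{pure} if $P=\Tr_d(P)$.

Write $e_A=\sum_{j\in A}e_j$.
An $n$-dimensional simplex $F\in\T_P$ has the form
\begin{equation}\label{eq:simplex}
F=\big\{v-\theta_1e_{A_1}-\ldots-\theta_ne_{A_n}:0\le\theta_1\le\ldots\le\theta_n\le1\big\},
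\end{equation}
with a unique \emph{top} $v\in\Z^d$ and unique disjoint non-empty \emph{blocks} $A_1,\ldots,A_n\subseteq[d]$.
The \emph{heights} of $F$ are the numbers $h_l=\min_{j\in A_l}v_j$.
They are positive, since $F\subseteq\R_{\ge0}^d$.
A \emph{transversal} of $F$ consists of one index from each block at which this minimum is attained.

\subsection{The neighborhood of a lattice point}

Let $[d]_0=\{0,1,\ldots,d\}$ and $\bar x=(0,x)$.
We say that the vectors $\lambda\odot\bar x\in\R^{[d]_0}$, for $\lambda\in\R$, \emph{represent} $x\in\R^d$.
A set is tropically convex if and only if its set of representatives is closed under~$\oplus$.
Put $e_0=-\one\in\R^d$, so that $e_U$ is defined for all $U\subseteq[d]_0$.
If $\chi_U\in\R^{[d]_0}$ is the indicator vector of~$U$, then $\bar x+\chi_U$ represents $x+e_U$.

For $v\in P\cap\Z^d$ we define
\[
\cU(v):=\{U\subseteq[d]_0:v+e_U\in P\}.
\]
This family contains $\emptyset$ and $[d]_0$, and it is closed under unions by tropical convexity.
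The segment from $v$ to $v+e_U$ is an alcoved simplex.
Hence, for any $0<\delta\le1$, we have $U\in\cU(v)$ if and only if $v+\delta e_U\in P$.

The $n$-dimensional alcoved simplices with vertex $v$ correspond to the chains
\begin{equation}\label{eq:chain}
\emptyset=U_0\subsetneq U_1\subsetneq\ldots\subsetneq U_{n+1}=[d]_0,
\end{equation}
the vertices being the points $v+e_{U_l}$.
The simplex is in $\T_P$ if and only if the chain is in $\cU(v)$.
Its top is $v$ if and only if $0\in U_1$, and in this case $A_l=U_{l+1}\setminus U_l$.

\subsection{Generic extremities}

With the convention $y_0=0$, let
\[
\BB:=\{y\in\R^d:y_j-y_l\le1\text{ for all }j,l\in[d]_0\}=\tconv(e_0,\ldots,e_d).
\]
These are the points represented by the cube $[0,1]^{d+1}$.
The \emph{ball} with center $p$ and radius $\varepsilon>0$ in the Hilbert projective metric is $p+\varepsilon\BB$.

\begin{definition}[{\cite{AK}}]
A tropical polytope $P\subseteq\R^d$ has \emph{generic extremities} if each of its points lies in a ball contained in~$P$.
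\end{definition}

Such a polytope is pure.
The next lemma is essentially contained in~\cite{AK}. We include a proof in our setting.

\begin{lemma}\label{lem:generic}
Let $P=\tconv(M)$ be a tropical lattice polytope.
\begin{enumerate}[i)]
\item If each column of $M$ lies in a ball contained in~$P$, then $P$ is a union of balls of a common radius.
\item Suppose that $P$ is pure and that $\bar w-\bar v$ has pairwise distinct entries for any two distinct columns $v,w$. Then $P$ has generic extremities.
\item The Minkowski sum $P+\BB+\one$ is a tropical lattice polytope with generic extremities.
\end{enumerate}
\end{lemma}

\begin{proof}
For $p,p'\in\R^{d+1}$ and $y,y'\in[0,\varepsilon]^{d+1}$ we have
\begin{gather*}
(p+y)\oplus(p'+y)=(p\oplus p')+y,\\
(p+y)\oplus(p'+y')\in(p\oplus p')+[0,\varepsilon]^{d+1}.
\end{gather*}
By the first relation, the centers of the balls of radius $\varepsilon$ in $P$ form a tropically convex set.
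By the second, adding $\varepsilon\BB$ preserves tropical convexity.
So the union of these balls is tropically convex.
Under the hypothesis of~i) it contains all columns when $\varepsilon$ is small, and then it equals~$P$.
The two relations also show that $P+\BB$ is the tropical convex hull of the points $M_c+e_j$, which gives~iii).

For~ii), let $v$ be a column.
By purity, $\cU(v)$ contains a set $U=[d]_0\setminus\{j_0\}$.
Write $\bar v+\chi_U=\bigoplus_w\lambda_w\odot\bar w$, where $w$ runs over the columns.
Given $j\in U$, choose $w$ attaining the maximum in coordinate~$j$.
The vector $\lambda_w\odot\bar w-\bar v$ is at most $\chi_U$ and has entry $1$ at~$j$.
Thus it is integral and not constant, and so its entries are pairwise distinct.
Hence $\bar v\oplus(\lambda_w\odot\bar w)=\bar v+\chi_{\{j\}}$, that is, $\{j\}\in\cU(v)$.
It follows that $\bar v+y$ represents a point of $P$ whenever $y\in[0,1]^{d+1}$ and $y_{j_0}=0$.
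These points include the ball of radius $\frac12$ around $v-\frac12e_{j_0}$, which contains~$v$.
Now apply~i).
\end{proof}

The hypothesis on the columns in~ii) is what we mean by general position.

If $P$ has generic extremities, then its tropical barycenter $g$ is the largest point of a ball in~$P$.
Thus $g-[0,\varepsilon]^d\subseteq P$ for some $\varepsilon>0$.
For a tropical lattice polytope this implies
\begin{equation}\label{eq:cube}
g-[0,1]^d\subseteq P.
\end{equation}

\section{Estimates from the alcoved triangulation}\label{sec:upper}

The map $\exp_b\colon x\mapsto(b^{x_1},\ldots,b^{x_d})$ turns $\T_P$ into a complex of ordinary lattice simplices, and the numbers $c_i^b(P)$ are the ordinary Ehrhart coefficients of this complex.
We first discard the simplices of the wrong parity and then estimate the others.

\subsection{Parity}

The following is a form of Macdonald's observation~\cite{Mac} that every second Ehrhart coefficient is determined by the boundary.

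\begin{lemma}\label{lem:parity}
Let $\K$ be a finite complex of lattice polytopes in~$\R^d$, and let $c_i$ denote the $i^{th}$ Ehrhart coefficient. Then
\begin{equation}\label{eq:parity}
c_i(|\K|)=\sum_{\substack{G\in\K\\ \dim G-i\in\{0,2,4,\ldots\}}}\kappa(G)\,c_i(G),
\end{equation}
with rational numbers $\kappa(G)$ that depend only on $i$ and the face poset of~$\K$.
If $\dim G=d$, then $\kappa(G)=1$.
If $\dim G=d-1$ and $G$ lies in exactly $n_G$ cells of dimension~$d$, then $\kappa(G)=1-n_G/2$.
\end{lemma}

\begin{proof}
By Ehrhart--Macdonald reciprocity (see~\cite[Thm.~4.1]{BR}), the relative interior of a lattice polytope $F$ has $i^{th}$ coefficient $(-1)^{\dim F-i}c_i(F)$.
Hence $c_i(|\K|)=\sum_{F\in\K}(-1)^{\dim F-i}c_i(F)$.
If $\dim F-i$ is odd, the same formula for the complex of faces of $F$ gives
\[
c_i(F)=\frac12\sum_{G\subsetneq F}(-1)^{\dim G-i}c_i(G).
\]
Use this to eliminate all such $F$, in order of decreasing dimension.
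\end{proof}

\subsection{A single simplex}

For $F$ as in~\eqref{eq:simplex} and $1\le i\le n$, put
\[
\varphi_i(F):=h_1+\ldots+h_n-(n-i)\min_lh_l.
\]
We write $[t^i]f$ for the coefficient of $t^i$ in a polynomial~$f$.

\begin{lemma}\label{lem:simplex}
We have $c_i^b(F)=O(b^{\varphi_i(F)})$, and $c_n^b(F)\sim b^{\varphi_n(F)}/n!$.
If $h_p$ is the unique smallest height, then
\[
\lim_{b\to\infty}\frac{c_i^b(F)}{b^{\varphi_i(F)}}=[t^i]\sum_{u=0}^tV_p(u,t),
\]
where $V_p(u,t)=\frac{(t-u)^{p-1}u^{n-p}}{(p-1)!\,(n-p)!}$ is the $(n-1)$-dimensional volume of
\[
\{t\ge y_1\ge\ldots\ge y_{p-1}\ge u\ge y_{p+1}\ge\ldots\ge y_n\ge0\}.
\]
\end{lemma}

\begin{proof}
For $s\in\Z_{>0}^n$, let
\[
E_s(t)=\#\{y:t\ge y_1\ge\ldots\ge y_n\ge0,\ y_l\in s_l^{-1}\Z\}.
\]
This is the Ehrhart polynomial of a lecture hall simplex, with leading coefficient $s_1\cdots s_n/n!$.
A point $z\in\exp_b(k\odot F)$ is given by $z_j=b^{v_j-1}(b^k+y_l)$ for $j\in A_l$, where $(b-1)b^k\ge y_1\ge\ldots\ge y_n\ge0$.
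Its other coordinates are fixed integers.
So $z$ is integral if and only if $b^{h_l-1}y_l\in\Z$ for all~$l$.
As in~\cite[Lem.~3.11]{LS}, we obtain
\begin{equation}\label{eq:lecture}
\TL_F^b(k)=E_s\big((b-1)b^k\big),\qquad s_l=b^{h_l-1}.
\end{equation}

Let $h_p$ be a smallest height and put $s'_l=b^{h_l-h_p}$.
Rescaling $y$ gives $E_s(t)=E_{s'}(s_pt)$, and therefore
\[
c_i^b(F)=(1-b^{-1})^i\,b^{\varphi_i(F)}\,[t^i]f_b,\qquad\text{where}\quad f_b:=\frac{E_{s'}}{s'_1\cdots s'_n}.
\]
For integers $t\ge0$ we have $0\le f_b(t)\le(t+1)^n$.
The coefficients of $f_b$ are fixed linear combinations of $f_b(0),\ldots,f_b(n)$, so they are bounded.
If $h_p$ is the unique smallest height, then $s'_p=1$ and $s'_l\to\infty$ for $l\ne p$.
Grouping the points by the integer $u=y_p$ then shows that $f_b(t)\to\sum_{u=0}^tV_p(u,t)$ for each~$t$.
The limit is a polynomial in~$t$, and the coefficients of $f_b$ converge to its coefficients.
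\end{proof}

\begin{example}\label{ex:tetra}
For $N\ge1$, the columns of
\[
M=\begin{pmatrix}N&N+1&N+1&N+1\\0&0&1&1\\N&N&N&N+1\end{pmatrix}
\]
span an alcoved tetrahedron $F$ with $s=(b^N,1,b^N)$.
Here
\[
E_s(t)=\sum_{u=0}^t\big(b^N(t-u)+1\big)(b^Nu+1)=b^{2N}\frac{t^3-t}{6}+b^N(t^2+t)+t+1,
\]
a special case of a formula in~\cite[\S\,4.2]{LiuSolus}.
So $c_1^b(F)=(b-1)(1+b^N-b^{2N}/6)$.
This has order $2N+1$, whereas $\tm_1(M)=N+1$.
\end{example}

\subsection{Tropical Ehrhart volumes}

\begin{definition}
Let $i\in[d]$ and $q=q(d,i)$. For $x\in\R^d$ put
\[
\Psi_i(x):=x_{(1)}+\ldots+x_{(q)}-(q-i)\,x_{(d)}.
\]
The \emph{tropical Ehrhart $i$-volume} of $P$ is $\tevol_i(P):=\max_{x\in\Tr_i(P)}\Psi_i(x)$, with the value $-\infty$ if the $i$-trunk is empty.
\end{definition}

In the notation of~\cite{LS} we have $\tevol_d=\tbvol$ and $\tevol_{d-1}=\tbvol_{d-1}^+$.

\begin{theorem}\label{thm:upper}
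For every tropical lattice polytope $P\subseteq\R^d$ and every $i\in[d]$,
\[
\Log{c_i^b(P)}\le\tevol_i(P).
\]
\end{theorem}

\begin{proof}
Let $G\in\T_P$ occur in~\eqref{eq:parity}, and let $n$ be its dimension and $v$ its top.
Put $p=q(n,i)=\max\{i,n-1\}$ and $q=q(d,i)$.
Then
\begin{equation}\label{eq:phi}
\varphi_i(G)=h_{(1)}+\ldots+h_{(p)}-(p-i)\,h_{(n)}.
\end{equation}
The function $q(\cdot,i)$ is non-decreasing, so $p\le q$.
Since the heights are entries of $v$ at distinct positions,
\begin{equation}\label{eq:phipsi}
\varphi_i(G)\le v_{(1)}+\ldots+v_{(p)}-(p-i)\,v_{(d)}=\Psi_i(v)-\sum_{j=p+1}^q\big(v_{(j)}-v_{(d)}\big).
\end{equation}
This is at most $\tevol_i(P)$, because $v\in\Tr_i(P)$.
The numbers $\kappa(G)$ do not depend on~$b$, so Lemmas~\ref{lem:parity} and~\ref{lem:simplex} give the claim.
\end{proof}

\section{The exact order of tropical Ehrhart coefficients}\label{sec:exact}

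We now show that generic extremities force equality in Theorem~\ref{thm:upper}.
By Lemma~\ref{lem:generic}~ii), this proves~\eqref{eq:exact}.

\begin{theorem}\label{thm:exact}
Let $P\subseteq\R^d$ be a tropical lattice polytope with generic extremities, and let $i\in[d]$.
Then $c_i^b(P)/b^{\tevol_i(P)}$ converges to a non-zero rational number. In particular,
\[
\Log{c_i^b(P)}=\tevol_i(P)=\max_{x\in P}\Psi_i(x).
\]
The limit is positive for $i\ge d-1$, and its sign is $(-1)^{\lfloor(d-i)/2\rfloor+1}$ for $i\le d-2$.
\end{theorem}

The signs come from the Bernoulli numbers $B_n$, through Faulhaber's formula
\begin{equation}\label{eq:faulhaber}
\sum_{u=0}^tu^p=\frac1{p+1}\sum_{n=0}^p\binom{p+1}{n}B_n\,t^{p+1-n},\qquad p\ge1.
\end{equation}
For $n\ge2$, the number $B_n$ vanishes if $n$ is odd and has sign $(-1)^{n/2+1}$ if $n$ is even.

\subsection{The local structure at a maximizer}

Let $P$ be as in the theorem and let $i\le d-2$.
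Put $q=q(d,i)>i$ and $W=\tevol_i(P)$.
For $a\in[d]$ and a $q$-element set $J\subseteq[d]\setminus\{a\}$, define
\[
\ell_{J,a}(x):=\sum_{j\in J}x_j-(q-i)\,x_a.
\]
Then $\Psi_i=\max_{J,a}\ell_{J,a}$.
We call $(v,J,a)$ an \emph{optimal triple} if $v\in P\cap\Z^d$ and $\ell_{J,a}(v)=W$.
Optimal triples exist, since a linear form attains its maximum over $P$ at a vertex of~$\T_P$.
In an optimal triple, $J$ indexes $q$ largest coordinates of~$v$, and $v_a$ is a smallest one.

Given an optimal triple, let $U^*$ be the largest member of $\cU(v)$ that does not contain~$a$, and put $S=U^*\cap J$.

\begin{lemma}\label{lem:local}
Every optimal triple $(v,J,a)$ has the following properties.
\begin{enumerate}[i)]
\item The sets $\{0\}$ and $\{a\}$ belong to $\cU(v)$. In particular, $0\in U^*$.
\item If $U\in\cU(v)$ and $j\in J$, then $U\setminus\{j\}\in\cU(v)$.
\item We have $v_j>v_a$ for all $j\in J$.
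\item We have $|S|\le i$. If $|S|=i$, then $(v+e_{U^*},J,a)$ is optimal.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\ell=\ell_{J,a}$. For $y\in\BB$ we have
\begin{equation}\label{eq:defect}
q-\ell(y)=\frac iq\sum_{j\in J}(1-y_j)+\frac{q-i}{q}\sum_{j\in J}(1-y_j+y_a),
\end{equation}
and every summand is non-negative.
By Lemma~\ref{lem:generic}, there is $0<\varepsilon\le1$ such that each $x\in P$ can be written as $x=p+\varepsilon y$, with $y\in\BB$ and $p+\varepsilon\BB\subseteq P$.
From $p+\varepsilon e_J\in P$ we get $\ell(p)+\varepsilon q\le W$, and hence
\begin{equation}\label{eq:near}
\varepsilon\,(q-\ell(y))\le W-\ell(x).
\end{equation}

i): For $x=v$, relations~\eqref{eq:defect} and~\eqref{eq:near} give $y_a=y_0=0$ and $y_j=1$ for $j\in J$.
Thus $y\in[0,1]^d$, and both $y+e_0$ and $y+e_a$ lie in~$\BB$.
So $v+\varepsilon e_0$ and $v+\varepsilon e_a$ lie in~$P$.

ii): Assume that $j\in U$ and take $x=v+\delta e_U$ with $0<\delta\le\varepsilon/2$.
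If $\delta$ is small enough, then~\eqref{eq:defect} and~\eqref{eq:near} give $y_j\ge\frac12$.
Lowering $y_j$ by $\delta/\varepsilon$ leaves it between $y_0$ and its former value, so $y-(\delta/\varepsilon)e_j\in\BB$.
Therefore $v+\delta e_{U\setminus\{j\}}=x-\delta e_j\in P$.

iii): Applying~ii) to $[d]_0$ gives $v-e_j\in P$.
If $v_j=v_a$, then the form obtained from $\ell$ by exchanging $j$ and $a$ takes the value $W+q-i>W$ at this point, which is impossible.

iv): As $\ell(e_0)=-i$, we have $\ell(v+e_{U^*})=W+|S|-i$.
\end{proof}

\subsection{Dominant simplices}

We keep the assumption $i\le d-2$.
Call $G\in\T_P$ \emph{dominant} if it occurs in~\eqref{eq:parity} with $\kappa(G)\ne0$ and satisfies $\varphi_i(G)=W$.
All other simplices contribute $o(b^W)$ to $c_i^b(P)$.

The largest dimension occurring in~\eqref{eq:parity} is $q+1$.
For any smaller dimension we have $p<q$ in~\eqref{eq:phipsi}.
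Then $\varphi_i(G)=W$ would imply $\Psi_i(v)=W$ and $v_{(q)}=v_{(d)}$, contrary to Lemma~\ref{lem:local}~iii).
So dominant simplices have dimension $q+1$.
If $q=d-1$, they have $\kappa=1$.
If $q=d-2$, then by purity they lie in exactly one $d$-simplex of~$\T_P$ and have $\kappa=\frac12$.

We say that an alcoved simplex \emph{belongs to} the optimal triple $(v,J,a)$ if its top is $v$ and $J\cup\{a\}$ is a transversal of it.
Such a simplex has $\varphi_i=\ell_{J,a}(v)=W$, and the order of its blocks induces a linear order on $J\cup\{a\}$.

If $q=d-2$, we write $a'$ for the element of $[d]\setminus(J\cup\{a\})$.
An optimal triple is \emph{active} if $q=d-1$, or if $q=d-2$ and $\{a'\}\notin\cU(v)$.

\begin{lemma}\label{lem:dominant}
Each dominant simplex belongs to exactly one optimal triple, and this triple is active.
The dominant simplices belonging to an active triple correspond bijectively to the linear orders on $J\cup\{a\}$ in which only elements of $S$ precede~$a$.
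\end{lemma}

\begin{proof}
Take a transversal of a dominant simplex $G$ with top~$v$.
Let $a$ be an element of smallest height and let $J$ consist of the others.
Then $\ell_{J,a}(v)=\varphi_i(G)=W$, so $G$ belongs to an optimal triple.
By Lemma~\ref{lem:local}~iii), the triple is determined by the transversal.

Now fix an optimal triple and write $\cU=\cU(v)$.
By Lemma~\ref{lem:local}~ii), the family $\cU$ contains all sets obtained from $[d]_0$ or from $U^*$ by deleting elements of~$J$.
Moreover, every member of $\cU$ avoiding $a$ is contained in~$U^*$.

Suppose that $q=d-1$.
Then all blocks are singletons, and the transversal is unique.
We have $U^*=\{0\}\cup S$.
A set containing $0$ is therefore in $\cU$ if and only if it contains $a$ or is a subset of $\{0\}\cup S$.
Applying this to the chains~\eqref{eq:chain} proves the lemma in this case.

Suppose that $q=d-2$, and let $G\in\T_P$ belong to the triple.
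Its chain has exactly one step $U\subsetneq U'$ that adds two elements, and $U'\setminus U=\{\alpha,a'\}$ for some $\alpha\in\{0,a\}\cup J$.
The two alcoved $d$-simplices containing $G$ arise by inserting $U\cup\{\alpha\}$ or $U\cup\{a'\}$.
Thus $G$ is dominant if and only if one of these two sets is not in~$\cU$.

If $\alpha\in J$, then $v_\alpha\le v_{a'}$, by the definition of a transversal.
So the triple remains optimal when $\alpha$ is replaced by $a'$ in~$J$.
Lemma~\ref{lem:local}~ii), applied to both triples, shows that $U'\setminus\{\alpha\}$ and $U'\setminus\{a'\}$ are in~$\cU$.
Hence $G$ is not dominant.

If $\alpha\in\{0,a\}$, then $U\cup\{\alpha\}\in\cU$ by Lemma~\ref{lem:local}~i).
So $G$ is dominant if and only if $U\cup\{a'\}\notin\cU$.
This forces $\{a'\}\notin\cU$, which means that the triple is active.
A second transversal could exist only if $\alpha=a$ and $v_{a'}=v_a$.
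But then $(v,J,a')$ would be optimal, and $\{a'\}\in\cU$ by Lemma~\ref{lem:local}~i).
This proves the first assertion.

Finally, let the triple be active. We distinguish two cases.
\begin{itemize}
\item If $a'\in U^*$, then $U^*=\{0,a'\}\cup S$, and so $\{0,a'\}\in\cU$.
For $\alpha=a$ we have $0\in U$ and thus $U\cup\{a'\}\in\cU$, so $G$ is not dominant.
For $\alpha=0$ we have $U=\emptyset$, so $G$ is dominant.
\item If $a'\notin U^*$, then $U^*=\{0\}\cup S$.
Now $\alpha=0$ is impossible, since $\{0,a'\}\notin\cU$.
For $\alpha=a$ the set $U\cup\{a'\}$ avoids $a$ and is not contained in~$U^*$, so $G$ is dominant.
\end{itemize}
In each case the dominant simplices are thus the chains in $\cU$ with one prescribed value of~$\alpha$.
A chain with this value of $\alpha$ is determined by a linear order on $J\cup\{a\}$.
Its members that contain $a$ also contain $0$ and~$a'$, so they lie in~$\cU$.
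Its other non-empty members agree with $U^*$ outside~$J$, so they lie in $\cU$ if and only if they meet $J$ in a subset of~$S$.
This proves the second assertion.
\end{proof}

\subsection{The leading term}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
First let $i\ge d-1$.
Only $i$-dimensional simplices occur in~\eqref{eq:parity}, and all terms are non-negative.
As $\Psi_i$ is monotone, its maximum over $P$ is attained at the tropical barycenter~$g$.
By~\eqref{eq:cube}, there is a simplex $G\in\T_P$ with top $g$ whose blocks are singletons indexing $i$ largest coordinates of~$g$.
For $i=d-1$ it lies in a supporting hyperplane $x_a=g_a$ of~$P$.
Hence $\kappa(G)>0$ and $\varphi_i(G)=\Psi_i(g)$.
The claim follows from Lemma~\ref{lem:simplex} and~\eqref{eq:phipsi}.

Now let $i\le d-2$. Consider an active triple and put $s=|S|\le i<q$.
By Lemma~\ref{lem:local}~iii), each dominant simplex belonging to it has a unique smallest height, at the block of~$a$.
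By Lemma~\ref{lem:dominant}, the regions that Lemma~\ref{lem:simplex} assigns to these simplices dissect the box
\[
\{y\in[0,t]^J:y_j\le u\text{ for all }j\in J\setminus S\},
\]
which has volume $t^su^{q-s}$.
So the sum of $c_i^b(G)/b^W$ over these simplices converges to
\[
[t^{i-s}]\sum_{u=0}^tu^{q-s}=
\begin{cases}\dfrac{1}{q+1-s}\dbinom{q+1-s}{q+1-i}B_{q+1-i}&\text{if }s<i,\\[2ex] 0&\text{if }s=i,\end{cases}
\]
by~\eqref{eq:faulhaber}.
We have $q+1-i=2\lfloor(d-i)/2\rfloor$, and $\kappa$ is positive on dominant simplices.
Thus all non-zero contributions to $\lim_bc_i^b(P)/b^W$ have the asserted sign.

It remains to find an active triple with $s<i$.
Fix a pair $(J,a)$ that occurs in an optimal triple.
Among the optimal triples $(v,J,a)$ choose one with minimal~$v_a$.
If $q=d-2$, then subject to this choose $v_{a'}$ maximal.
The $a^{th}$ coordinate of $e_{U^*}$ is $-1$, so $s<i$ by Lemma~\ref{lem:local}~iv).
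If $q=d-2$ and $\{a'\}\in\cU(v)$, then $(v+e_{a'},J,a)$ would be optimal, contrary to our choice.
Hence the triple is active.
\end{proof}

\begin{corollary}\label{cor:fails}
If the tropical lattice polytope $P=\tconv(M)\subseteq\R^d$ has generic extremities and $1\le i\le d-2$, then
\[
\Log{c_i^b(P)}\ge\tm_i(M)+q(d,i)-i>\tm_i(M).
\]
\end{corollary}

\begin{proof}
The coordinates of the tropical barycenter $g$ are the row maxima of~$M$, so $\tm_i(M)\le g_{(1)}+\ldots+g_{(i)}\le\Psi_i(g)$.
Let $g_a$ be a smallest coordinate.
Then $g-e_a\in P$ by~\eqref{eq:cube}, and $\Psi_i(g-e_a)=\Psi_i(g)+q(d,i)-i$.
\end{proof}

\begin{example}
Let $P=\BB+\one\subseteq\R^3$ and $\tau=b^k$.
Grouping the integer points of $\tau\exp_b(P)$ by their smallest coordinate gives
\[
\TL_P^b(k)=\sum_{u=\tau}^{b\tau-1}\Big(\big((b-1)u+1\big)^3-\big((b-1)u\big)^3\Big)+\big((b-1)b\tau+1\big)^3.
\]
Hence $c_1^b(P)=\frac12(b-1)(b^2+b+6)$.
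This agrees with $\tevol_1(P)=\Psi_1(2,2,1)=3$, while $\tm_1=2$.
\end{example}

\begin{remark}\label{rem:pure}
Purity alone implies neither conclusion of Theorem~\ref{thm:exact}.
The cube $[0,1]^3$ has $c_1^b=3(b-1)$ and $\tevol_1=2$.
The tetrahedron of Example~\ref{ex:tetra} has $c_1^b<0$ for large~$b$.
\end{remark}

\section{Optimal estimates by tropical minors}\label{sec:minors}

We return to arbitrary tropical lattice polytopes and compare their coefficients with the minors of the defining matrix.
A \emph{matching} is a set of positions of $M$ in distinct rows and columns, viewed as edges of a bipartite graph.
We put $\tm_0(M)=0$.

\subsection{The upper bound}

\begin{lemma}\label{lem:matching}
Let $M\in\TT^{d\times m}$ and $x=\bigoplus_c\lambda_c\odot M_c$, where all $\lambda_c\le0$.
Let $Y$ be a matching of size~$n$ such that $x_j=\lambda_c+M_{jc}>-\infty$ for all $(j,c)\in Y$.
Let $\xi_1\ge\ldots\ge\xi_n$ be the coordinates of $x$ in the rows of~$Y$.
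Then, for $1\le p\le n$,
\[
\xi_1+\ldots+\xi_p\le\tm_p(M)\qquad\text{and}\qquad\tm_p(M)\ge\tm_{p-1}(M)+\xi_n.
\]
\end{lemma}

\begin{proof}
The first inequality holds because $x_j\le M_{jc}$ on~$Y$.
For the second, let $X$ be a matching attaining $\tm_{p-1}(M)$.
Since $|Y|>|X|$, the symmetric difference of $X$ and $Y$ contains an $X$-augmenting path, say from row $j_0$ to column~$c_0$.
All its nodes are covered by~$Y$, so the corresponding $x_j$ and $\lambda_c$ are finite.
On its edges we have $M_{jc}\le x_j-\lambda_c$, with equality on~$Y$.
By telescoping, augmenting $X$ along the path increases its weight by at least $x_{j_0}-\lambda_{c_0}\ge\xi_n$.
\end{proof}

Let $P=\tconv(M)$ be a tropical lattice polytope, and let $x=\bigoplus_c\lambda_c\odot M_c$ lie in the relative interior of an $n$-simplex of~$\T_P$.
For each $j$ in a transversal choose a column $c$ with $x_j=\lambda_c+M_{jc}$.
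These coordinates $x_j$ have distinct fractional parts, so the chosen columns are distinct.
Applying the lemma and letting $x$ tend to the top, we get
\begin{equation}\label{eq:heights}
h_{(1)}+\ldots+h_{(p)}\le\tm_p(M),\qquad\tm_p(M)\ge\tm_{p-1}(M)+1\qquad(1\le p\le n).
\end{equation}

\begin{theorem}\label{thm:minor}
Let $P=\tconv(M)$ be a tropical lattice polytope of dimension~$r$, let $i\in[r]$, and put $q=q(r,i)$. Then
\[
\Log{c_i^b(P)}\le\tm_q(M)-(q-i).
\]
\end{theorem}

\begin{proof}
Let $G$ occur in~\eqref{eq:parity} and put $p=q(\dim G,i)\le q$.
Heights are at least~$1$, so~\eqref{eq:phi} and~\eqref{eq:heights} give $\varphi_i(G)\le\tm_p(M)-(p-i)$.
Applying~\eqref{eq:heights} to an $r$-dimensional simplex gives $\tm_p(M)\le\tm_q(M)-(q-p)$.
Now use Lemmas~\ref{lem:parity} and~\ref{lem:simplex}.
\end{proof}

\subsection{Sharpness}

If $P$ has dimension~$r$, the increments $\sigma_p=\tm_p(M)-\tm_{p-1}(M)$ satisfy
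\begin{equation}\label{eq:sigma}
\sigma_1\ge\sigma_2\ge\ldots\ge\sigma_r\ge1.
\end{equation}
Positivity is part of~\eqref{eq:heights}.
Monotonicity holds because exchanging an augmenting path between matchings of sizes $p-1$ and $p+1$ produces two matchings of size $p$ with the same total weight.
The next theorem therefore covers all possible values of the minors.

\begin{theorem}\label{thm:sharp}
Let $1\le i\le r\le d$, and let $\sigma_1,\ldots,\sigma_r$ be integers satisfying~\eqref{eq:sigma}.
There is an $r$-dimensional tropical lattice polytope $\tconv(M)\subseteq\R^d$ that has $\tm_p(M)=\sigma_1+\ldots+\sigma_p$ for all $p\le r$ and attains equality in Theorem~\ref{thm:minor}.
\end{theorem}

\begin{proof}
We may assume $d=r$, since we can append rows of zeros.
Put $w_j=\sigma_j-1$.
For $S\subseteq[r-1]$, define $P_S\subseteq\R^r$ by
\[
0\le x_r\le\sigma_r,\qquad w_j\le x_j\le\sigma_j\quad(j<r),\qquad x_j-w_j\le x_r\quad(j\in S).
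\]
This is a tropically convex union of alcoved simplices, and thus a tropical lattice polytope.
Its tropical barycenter is~$\sigma$, and it contains the $r$-simplices with top $\sigma$ and first block $\{r\}$.
So $\tm_p\le\sigma_1+\ldots+\sigma_p$, and equality holds by~\eqref{eq:heights}.

Put $s_j=b^{w_j}$, $t=(b-1)b^k$ and $\eta=(b^{\sigma_r}-b)/(b-1)$.
We group the integer points $z\in\exp_b(k\odot P_S)$ by $u=z_r-b^k$, which runs from $0$ to $(1+\eta)t$. This gives
\begin{equation}\label{eq:PS}
\TL_{P_S}^b(k)=\prod_{j\in[r-1]\setminus S}(s_jt+1)\sum_{u=0}^t\prod_{j\in S}(s_ju+1)+\eta t\prod_{j<r}(s_jt+1).
\end{equation}
Let $q=q(r,i)$ and $D=w_1+\ldots+w_q$.
Since $D+i=\tm_q-(q-i)$, we need a set $S$ for which the coefficient of $t^i$ has degree $D$ in~$b$.

If $q=i$ or $w_{i+1}=0$, take $S=\emptyset$.
The coefficient is then the $i^{th}$ elementary symmetric function of $s_1,\ldots,s_{r-1},1+\eta$, which has degree $w_1+\ldots+w_i=D$.

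Now assume $q>i$ and $w_{i+1}>0$.
The coefficient of $t^i$ in the second summand of~\eqref{eq:PS} has degree at most $w_1+\ldots+w_i<D$, so only the first summand matters.
Let $n\ge i+1$ be the number of indices $j<r$ with $w_j>0$.

If $n=r-1$, take $S=[r-1]$.
The first summand is $\sum_{I\subseteq[r-1]}\big(\prod_{j\in I}s_j\big)\sum_{u=0}^tu^{|I|}$.
By~\eqref{eq:faulhaber}, the coefficient of $t^i$ in the inner sum is zero for $|I|>q$, and it is a fixed non-zero number for $|I|=q$.
The sets with $|I|<q$ contribute degrees smaller than~$D$.
So the degree is~$D$.

If $n\le r-2$, then $n\le q$ and $D=w_1+\ldots+w_n$.
Take $S=\{i,\ldots,n+1\}$.
The highest power of $b$ in the first summand is $b^D$, with coefficient
\[
t^{i-1}(t+1)^{r-2-n}\sum_{u=0}^tu^{n-i+1}(u+1).
\]
Here the coefficient of $t^i$ is $B_{n-i+1}+B_{n-i+2}$.
As $n-i+1\ge2$, exactly one of these two numbers is non-zero.
\end{proof}

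\begin{corollary}
The inequality~\eqref{eq:conj} holds for a given $i\ge1$ and all $r$-dimensional tropical lattice polytopes in $\R^d$ if and only if $i\ge r-1$.
\end{corollary}

\begin{proof}
For $i>r$ the coefficient vanishes, and for $i\in\{r-1,r\}$ we have $q=i$ in Theorem~\ref{thm:minor}.
For $i\le r-2$, Theorem~\ref{thm:sharp} with all $\sigma_p=2$ gives $\Log{c_i^b(P)}=q+i>2i=\tm_i(M)$.
\end{proof}

\subsection{Matrices with infinite entries}\label{sec:infinite}

The conjecture in~\cite{LS} also allows the entry $-\infty$.
We therefore consider an arbitrary matrix $M\in(\Z\cup\{-\infty\})^{d\times m}$, and replace the alcoved triangulation of $P=\tconv(M)$ by the covector decomposition of~\cite{DS}.
In multiplicative coordinates it is described as follows.

Put $X_{jc}=b^{M_{jc}}$, $X_{0c}=1$ and $z_0=1$.
For $z\in\R_{\ge0}^d$ let
\[
\Lambda_c(z)=\min\{z_j/X_{jc}:j\in[d]_0,\ X_{jc}>0\}.
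\]
Grouping the points by their support and by the sets of minimizers in $\Lambda_1,\ldots,\Lambda_m$ gives the relatively open cells of a polyhedral subdivision of~$\R_{\ge0}^d$.
Its face poset does not depend on~$b$.
A point $z$ lies in $\exp_b(P)$ if and only if each $j\in[d]_0$ with $z_j>0$ is a minimizer for some column.
So $\exp_b(P)$ is the support of a finite complex of polytopes, and $\dim P$ means the dimension of this complex.
Its vertices are the images of points in $(\Z\cup\{-\infty\})^d$, the \emph{pseudovertices}.

Let $\mu$ be an integer not exceeding any finite coordinate of a pseudovertex.
Scaling the complex by $b^{-\mu}$ makes its vertices integral.
Thus $\TL_P^b(k)$ is a polynomial in $b^k$ for $k\ge-\mu$, and this defines $c_i^b(P)$.

The restriction on $k$ can be needed even if all finite entries are non-negative.
For the columns $(0,-\infty)$, $(1,-\infty)$, $(1,0)$ and $b=2$, the polynomial is $\frac34\tau^2+\frac32\tau+1$ with $\tau=2^k$, which is not an integer for $k=0$.

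\begin{theorem}\label{thm:infinite}
Let $M\in(\Z\cup\{-\infty\})^{d\times m}$, let $P=\tconv(M)$ have dimension~$r$, and let $\mu$ be as above.
For $i\in[r]$ and $q=q(r,i)$ we have
\[
\Log{c_i^b(P)}\le\tm_q(M)-(q-i)\mu.
\]
In particular, \eqref{eq:conj} holds for $i\ge r-1$.
\end{theorem}

\begin{proof}
Subtracting $\mu$ from all entries, and replacing $\mu$ by~$0$, lowers both sides by $i\mu$.
So we assume $\mu=0$.
Then all cells are lattice polytopes.

Let $C$ be a closed cell of $\exp_b(P)$ of dimension $n\ge1$.
Form a graph on its support together with~$0$, by joining two indices if they are minimizers for a common column on the relative interior of~$C$.
The affine hull of $C$ is cut out by the equations $z_j=0$ off the support and $z_j/X_{jc}=z_l/X_{lc}$ for the edges.
So there are $n$ components not containing~$0$.
In each of them choose an index with smallest coordinate, and let $R$ be the set of these indices.
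On the affine hull, every coordinate is either a fixed integer or an integer multiple of some $z_j$ with $j\in R$.
Hence the projection $C'\subseteq\R^R$ of $C$ has the same Ehrhart polynomial as~$C$.

The cell $C$ is closed under componentwise maxima.
So it has a largest point $\exp_b(x)$, which is a vertex.
Thus $x_j\ge0$ for $j\in R$.
Each $j\in R$ is a minimizer for some column, and these columns are distinct.
Lemma~\ref{lem:matching} therefore applies to~$x$, with $\lambda_c=\log_b\Lambda_c(\exp_b(x))$.
It gives $\tm_0(M)\le\ldots\le\tm_n(M)$, and the coordinate projections of $C'$ satisfy
\[
\vol_{|I|}(\pi_I(C'))\le\prod_{j\in I}b^{x_j}\le b^{\tm_{|I|}(M)}\qquad(I\subseteq R).
\]
In particular, $c_n(C)\le b^{\tm_n(M)}$.

By a theorem of Davenport~\cite{Dav}, every convex body $K\subseteq\R^n$ satisfies
\[
\big|\#(K\cap\Z^n)-\vol_n(K)\big|\le\sum_{I\subsetneq[n]}\vol_{|I|}(\pi_I(K)),
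\]
where the term for $I=\emptyset$ is~$1$.
Applying this to $tC'$ for $t=1,\ldots,n$ and interpolating gives $c_i(C)=O(b^{\tm_{n-1}(M)})$ for $i<n$.

So an $n$-dimensional cell in~\eqref{eq:parity} contributes $O(b^{\tm_p(M)})$, where $p=q(n,i)\le q$.
The existence of an $r$-dimensional cell shows that $\tm_p(M)\le\tm_q(M)$, and Lemma~\ref{lem:parity} finishes the proof.
\end{proof}

\begin{remark}
This bound is sharp as well.
Given integers $w_1\ge\ldots\ge w_r\ge0$ and $S\subseteq[r-1]$, take the columns whose images under $\exp_b$ are the origin, the points $b^{w_j}e_j+e_r$ for $j\in S$, and the points $b^{w_j}e_j$ for $j\in[r]\setminus S$.
They span the single closed cell given by $0\le z_j\le b^{w_j}$ for all $j$ and $z_j\le b^{w_j}z_r$ for $j\in S$.
We can take $\mu=0$, and $\tm_p=w_1+\ldots+w_p$.
The counting function is~\eqref{eq:PS} with $t=b^k$ and $\eta=b^{w_r}-1$.
So the sets $S$ chosen in the proof of Theorem~\ref{thm:sharp} give equality.
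Translating these examples gives equality for every other~$\mu$.
\end{remark}

\section{Computational aspects}\label{sec:comp}

For general tropical lattice polytopes it is NP-hard to find the largest index of a non-vanishing coefficient~\cite[Thm.~6.2]{LS}.
With generic extremities, all orders of growth can be read off from the $dm$ points
\[
x^{a,c}:=\bigoplus_{c'\in[m]}\min\{0,M_{ac}-M_{ac'}\}\odot M_{c'},\qquad a\in[d],\ c\in[m].
\]

\begin{proposition}
If the tropical lattice polytope $P=\tconv(M)$ has generic extremities, then $\Log{c_i^b(P)}=\max_{a,c}\Psi_i(x^{a,c})$ for all $i\in[d]$.
In particular, these numbers can be computed in polynomial time.
\end{proposition}

\begin{proof}
Fix $a$, and let $y$ range between the smallest and the largest entry of row~$a$.
The point $x(y)=\bigoplus_c\min\{0,y-M_{ac}\}\odot M_c$ lies in $P$ and has $a^{th}$ coordinate~$y$.
It dominates every other such point, because the coefficients of such a point satisfy $\lambda_c\le\min\{0,y-M_{ac}\}$.
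Between consecutive values in row~$a$, each coordinate of $x(y)$ is convex in~$y$.
So for $i\le d-2$, each form $\ell_{J,a}$ attains its maximum over $P$ at one of the points $x(M_{ac})=x^{a,c}$.
For $i\ge d-1$, the maximum of $\Psi_i$ is attained at the tropical barycenter, which is also one of these points.
Now apply Theorem~\ref{thm:exact}.
\end{proof}

Without generic extremities, our general results on the lower coefficients are upper bounds only, and Remark~\ref{rem:pure} shows that the formula~\eqref{eq:exact} does not extend to all pure polytopes.

\begin{question}
What is the complexity of computing $\Log{c_i^b(P)}$ for an arbitrary pure tropical lattice polytope~$P$?
\end{question}

\end{document}
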